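\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title{Differential Bezout estimates via flags of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short algebraic proof of Binyamini's theorem bounding the
  number of solutions of a system of algebraic differential equations,
  when finite, by mixed volumes of Newton polytopes. Each solution is
  reached by a flag of divisors. Such flags define extensions of a
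  fixed valuation to a finite field extension, whose degree is bounded
  by the Bernstein--Kushnirenko--Khovanskii theorem. The proof uses no
  deformations, stratifications or analysis, and gives the theorem in
  full generality with smaller constants.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Bezout and of Bernstein, Kushnirenko and Khovanskii
(BKK) bound the number of isolated solutions of a polynomial system by
its degrees or its Newton polytopes. One can ask for the same when the
equations also involve the derivatives of the unknowns, and solutions
are sought in a differentially closed field.

Hrushovski and Pillay \cite{hp} found such a bound, doubly exponential
in the dimension and the order. Their method has been extended to
several derivations \cite{fl,gl}. It repeatedly prolongs a variety, and
a single prolongation may square the degree (see \cite{lanciano} for a
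sharp statement). Binyamini \cite{bin} avoided this loss and proved an
analog of the BKK theorem, in which the degree of the equations is
raised only to the dimension of the jet space. He used it to improve
the diophantine estimates of \cite{hp} for semi-abelian varieties and
of \cite{fs} for isogeny classes.

The proof in \cite{bin}, the only one known to us, presents each
variety that arises as a flat limit of smooth complete intersections.
To compare prolongations with limits it uses Seidenberg's analytic
realization of differential fields and Hironaka's theorem on Thom
stratifications. To keep the limits unchanged under successive
perturbations it uses Chow varieties. Here we prove the same theorem
without perturbing any equation. Its main ingredients are a one-line
computation in a discrete valuation ring and an inequality between
ranks of matrices.

\subsection{Setup and notations}

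Throughout, $(K,D)$ is a differentially closed field of characteristic
zero. Fix $n\ge1$ and $l\ge0$, and put $s=n(l+1)$. A \emph{jet} is a
point $(u,Du,\ldots,D^lu)\in K^s$ with $u\in K^n$. Equivalently, it is
a point $a$ with $Da_i=a_{i+n}$ for $i\le s-n$. Let $\Omega\subset K^s$
be Zariski open and dense, and let $Y\subset\Omega$ be closed. The jets
in $Y$ correspond to the solutions of the differential system that $Y$
represents. We write $\cN(Y)$ for their number and $\cR(Y)$ for their
Zariski closure.

Let $x_1,\ldots,x_s$ be the coordinates, $F=K(x_1,\ldots,x_s)$ and
$T=(K^*)^s$. For a lattice polytope $\Pi\subset\R^s$, let $L(\Pi)$ be
the space of Laurent polynomials with exponents in $\Pi$. Let $\Sigma$
be the standard simplex, so that $L(\Sigma)$ consists of the
affine-linear functions. The mixed volume $V$ is normalized by
$V(\Pi,\ldots,\Pi)=\vol(\Pi)$. It is multilinear, monotone and
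translation invariant.

\begin{Fact}[BKK \cite{bernstein,kushnirenko}]\label{fact:bkk}
  If $P_i\in L(\Pi_i)$, then $P_1=\cdots=P_s=0$ has at most
  $s!\,V(\Pi_1,\ldots,\Pi_s)$ isolated solutions in $T$.
\end{Fact}

\subsection{Statement of the results}

We keep the convention of \cite[Remark~4]{bin}: either
$\Omega\subset T$, or the polytopes of the given equations are
\emph{co-ideal polytopes}, that is, convex hulls of finite subsets of
$\Z_{\ge0}^s$ closed under decreasing coordinates. A \emph{complete
intersection with polytopes} $\Delta_1,\ldots,\Delta_k$ is a set
$\Omega\cap\{P_1=\cdots=P_k=0\}$ of pure codimension $k$, with
$P_i\in L(\Delta_i)$. Put
\[
  c_e=(e+1)!\;3^{e(e-1)/2},\qquad
  \Gamma_j=(s-j+1)\Sigma+\Delta_1+\cdots+\Delta_j .
\]

\begin{Thm}\label{thm:ci}
  Let $Y$ be a complete intersection with polytopes
  $\Delta_1,\ldots,\Delta_k$. If $\cN(Y)$ is finite, then
  \[
    \cN(Y)\le s!\,c_{s-k}\,
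    V(\Delta_1,\ldots,\Delta_k,\Gamma_k,\ldots,\Gamma_k).
  \]
\end{Thm}

The main theorem concerns an arbitrary closed set.

\begin{Thm}\label{thm:main}
  Let $Y$ be contained in a complete intersection with polytopes
  $\Delta_1,\ldots,\Delta_k$, and be cut out in $\Omega$, as a set, by
  elements of $L(\Delta)$, where $\Delta\supset\Sigma$. Put
  $\Delta_j=\Delta$ for $j>k$. If $\cN(Y)$ is finite, then
  \begin{equation}\label{eq:main}
    \cN(Y)\le s!\sum_{j=k}^s c_{s-j}\,
    V(\Delta_1,\ldots,\Delta_j,\Gamma_j,\ldots,\Gamma_j).
  \end{equation}
  If also $\Delta_1,\ldots,\Delta_k\subset\Delta$, the right hand side
  is at most
  \begin{equation}\label{eq:main2}
    s!\Big(\sum_{e=0}^{s-k}c_e(s+1)^e\Big)
    V(\Delta_1,\ldots,\Delta_k,\Delta,\ldots,\Delta).
  \end{equation}
\end{Thm}

The proof also covers infinite sets of solutions. The degree of a
variety means the sum of the degrees of all its irreducible components.

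\begin{Cor}\label{cor:deg}
  In the setting of Theorem~\ref{thm:main}, with $\cN(Y)$ possibly
  infinite, $\deg\cR(Y)$ is at most $s-k+1$ times the right hand side
  of~\eqref{eq:main}.
\end{Cor}

\begin{Rem}
  These statements imply Theorems 5 and 6 and Corollary 8 of
  \cite{bin}, on which the diophantine applications there rest. In that
  paper $\Gamma_j$ has the larger summand $(s+1)\Sigma$,\footnote{The
  statements in \cite{bin} denote this simplex by $\Delta_\xi$. It has
  to be read as the simplex in all $s$ variables, as it is in the
  proofs there. Otherwise the bound for $Y=\{P(x_1)=0\}$, with $n=l=1$,
  would be zero.} the constant $s!\,c_e$ is replaced by
  $C_{s,s-e}=s!\,(e+2)^{e(e+1)/2}$, and the constant
  in~\eqref{eq:main2} by $\sum_{e=0}^{s-k}(2s)^eC_{s,k}$. For the
  comparison, note that $s+1\le2s$ and
  \[
    c_e=\prod_{i=1}^e(i+1)3^{i-1}\le\prod_{i=1}^e(e+2)^i
    =(e+2)^{e(e+1)/2}.
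  \]
\end{Rem}

\subsection{Elementary differential algebra}

Call an irreducible closed set $W\subset T$ \emph{integrable} if the
jets in $W$ are Zariski dense in it. A point is integrable exactly when
it is a jet. Let $f\mapsto f^D$ be the derivation of $F$ that extends
$D$ and kills the $x_i$.

We use the assumption that $K$ is differentially closed only through
the following standard criterion (compare \cite{pp} and
\cite[Fact~3.7]{hp}).

\begin{Lem}\label{lem:integrable}
  Let $E$ be a finite extension of $K(W)$. Then $W$ is integrable if
  and only if $D$ extends to a derivation $\partial$ of $E$ with
  $\partial x_i=x_{i+n}$ for $i\le s-n$.
\end{Lem}
\begin{proof}
  If $\partial$ exists, the generic point $x\in E^s$ of $W$ is a jet
  over $(E,\partial)$. A finite system of differential equations and
  inequations over $K$ that is solvable in an extension is solvable in
  $K$ \cite{marker}. Hence every nonempty open subset of $W$ contains a
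  jet.

  Conversely, for $g\in K[x_1,\ldots,x_{s-n}]$ put
  $g'=g^D+\sum_i x_{i+n}\,\partial g/\partial x_i$. At a jet $a$ we
  have $g'(a)=D(g(a))$. So if $W$ is integrable and $g$ vanishes on
  $W$, then $g'$ does too. Thus $g\mapsto g'$ induces an $E$-valued
  derivation on the image of $K[x_1,\ldots,x_{s-n}]$ in $E$. In
  characteristic zero it extends to $E$.
\end{proof}

\subsection{Overview of the proof}

As in \cite{hp}, we lower the dimension of a variety through a solution
one step at a time. As in \cite{bin}, each new equation comes from a
determinant containing the differentials of the previous equations, so
that Newton polytopes add. The passage from complete intersections to
general $Y$, by generic combinations of the equations, also follows
\cite{bin}.

The obstacle is that these determinants vanish identically on a
multiple component. This is the reason for the deformations in
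\cite{bin}. We use instead a \emph{quotient} of two determinants, and
restrict it to the component through a flag of divisors, one divisor at
a time. The common vanishing then cancels (\S\ref{sec:descent}). After
$s$ steps we have rational functions $f_1,\ldots,f_s$, and a definite
fraction of the solutions give distinct extensions to $F$ of one
valuation of $K(f_1,\ldots,f_s)$. Their number is at most the degree of
this field extension (\S\ref{sec:flags}).

\section{Flags and valuations}\label{sec:flags}

\subsection{Restriction along a flag}

A \emph{flag} of length $j$ is a sequence $X_0=T,X_1,\ldots,X_j$, where
$X_i$ is the normalization of a prime divisor of $X_{i-1}$. (Flags of
length $s$ are known as Parshin points; see \cite[Example~4.13]{kk}.)
The map $X_i\to T$ is finite, so its image $W_i$ is closed and
irreducible of dimension $s-i$. We call $W_j$ the \emph{end} of the
flag.

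For $h\in F$ put $h|X_0=h$. If $h|X_{i-1}$ is defined and has no pole
along the $i$-th divisor, let $h|X_i\in K(X_i)$ be its restriction to
that divisor. This is a composition of places. Hence the functions for
which $h|X_i$ is defined form a valuation ring $\cO_i$ of $F$ with
residue field $K(X_i)$, and $\cO_0\supset\cO_1\supset\cdots$. Any
formula involving $h|X_i$ asserts that $h\in\cO_i$. The condition
$h|X_i\ne0$ passes to earlier terms of the flag, and $h|X_i=0$ to later
ones.

A flag of length $j$ is \emph{adapted} to $f_1,\ldots,f_j\in F$ if
\[
  f_i|X_{i-1}\ne0\quad\text{and}\quad f_i|X_i=0\qquad(1\le i\le j).
\]
An adapted flag can be continued to one that ends at any given
irreducible closed $Z\subsetneq W_j$. Indeed, choose an irreducible
subvariety of $X_j$ mapping onto $Z$ and a prime divisor containing it,
let $f_{j+1}\in\cO_j$ lift a uniformizer of this divisor, and repeat.

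\begin{Lem}\label{lem:cut}
  Let $X_0,\ldots,X_q$ be a flag, and suppose that $h|X_j\ne0$ and
  $h|X_q=0$. Then there is a flag $X_0,\ldots,X_j,X'$ with $h|X'=0$
  whose end contains $W_q$.
\end{Lem}
\begin{proof}
  Let $Z'$ be the image of $X_q$ in $X_j$. Every element of the local
  ring of $X_j$ along $Z'$ can be restricted to $X_q$, so
  $(h|X_j)^{-1}$ is not in this ring. Since $X_j$ is normal,
  $(h|X_j)^{-1}$ has a pole along a prime divisor containing $Z'$. Let
  $X'$ be its normalization.
\end{proof}

In particular, if a Laurent polynomial $h$ vanishes on an irreducible
$Z\subset W_j$ but not on $W_j$, then a flag adapted to
$f_1,\ldots,f_j$ has a continuation adapted to $f_1,\ldots,f_j,h$ whose
end contains $Z$.

\subsection{Counting flags}

Consider a flag adapted to $f=(f_1,\ldots,f_j)$. Let $z$ be a set of
$s-j$ coordinates that are algebraically independent on $W_j$. If the
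first nonzero entry of $\beta\in\Z^j$ is $\beta_i>0$, then
$f^\beta|X_i=0$. So if $b(z)u^\alpha$ is the lexicographically lowest
term of a nonzero $H\in K[z][u_1,\ldots,u_j]$, then
\begin{equation}\label{eq:lowest}
  \big(H(f)/f^\alpha\big)|X_j=b(z)|X_j\ne0 .
\end{equation}
When $H$ involves only $u_{i+1},\ldots,u_j$, this gives
$H(f)|X_i\ne0$. Therefore
\begin{equation}\label{eq:basis}
  f_{i+1},\ldots,f_j,z\ \text{ restrict to a transcendence basis of }
  K(X_i)/K\qquad(0\le i\le j).
\end{equation}

We say that a rational function has \emph{type} $\Pi$ if it is a
quotient of two elements of $L(\Pi)$.

\begin{Lem}\label{lem:count}
  Let $f_1,\ldots,f_s$ have types $\Pi_1,\ldots,\Pi_s$. At most
  $s!\,V(\Pi_1,\ldots,\Pi_s)$ points of $T$ are ends of flags adapted
  to $f_1,\ldots,f_s$.
\end{Lem}
\begin{proof}
  Suppose there is such a flag. By~\eqref{eq:basis}, $F/K(f)$ has
  finite degree $d$. By~\eqref{eq:lowest}, a nonzero quotient
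  $H_1(f)/H_2(f)$ lies in $\cO_s$ exactly when the lowest exponent of
  $H_1$ is at least that of $H_2$. Thus $\cO_s\cap K(f)$ is the same
  for all the flags. A valuation ring has at most $d$ extensions to a
  field extension of degree $d$ \cite[\S3.2]{ep}. The ring $\cO_s$
  determines the end $a$, since its maximal ideal contains the
  $x_i-a_i$. Hence there are at most $d$ ends.

  Write $f_i=P_i/Q_i$ with $P_i,Q_i\in L(\Pi_i)$. The fiber of $f$ in
  $T\cap\{Q_1\cdots Q_s\ne0\}$ over a generic $\lambda\in K^s$ consists
  of $d$ points. They are isolated solutions of the system
  $P_i=\lambda_iQ_i$, so Fact~\ref{fact:bkk} bounds $d$.
\end{proof}

\subsection{Lifting derivations}

For a term $X$ of a flag, let $\cT(X)\subset K(X)^{s+1}$ be the space
of column vectors
\[
  v=(v_0,\ \partial x_1/x_1,\ \ldots,\ \partial x_s/x_s),
\]
where $\partial$ is a derivation of $K(X)$ equal to $v_0D$ on $K$. Its
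dimension is $\dim X+1$, because $v_0$ and the values of $\partial$ on
a transcendence basis can be chosen freely and determine $\partial$.
For $f\in F$ define the row vector
\[
  df=\Big(f^D,\ x_1\frac{\partial f}{\partial x_1},\ \ldots,\
  x_s\frac{\partial f}{\partial x_s}\Big).
\]
For $X=T$ the chain rule reads $\partial f=df\cdot v$.

The next lemma takes the place of the stratification argument in
\cite{bin}. Its proof is of a kind familiar from the study of
derivations of normal rings and valuation rings; compare
\cite{seidenberg,lequain}.

\begin{Lem}\label{lem:lift}
  Let $X_0,\ldots,X_j$ be adapted to $f_1,\ldots,f_j$. Every
  $v\in\cT(X_j)$ is the restriction of some $\tilde v\in\cO_j^{s+1}$
  with $df_1\cdot\tilde v=\cdots=df_j\cdot\tilde v=0$.
\end{Lem}
\begin{proof}
  Let $v$ come from $\partial$, and take $z$ as in~\eqref{eq:basis}.
  Lift $v_0$ and the $\partial z_\mu$ to elements
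  $\tilde v_0,b_\mu\in\cO_j$. By~\eqref{eq:basis}, for $0\le i\le j$
  there is a unique derivation $\partial_i$ of $K(X_i)$ with
  \[
    \partial_i|_K=\tilde v_0D,\qquad \partial_iz_\mu=b_\mu,\qquad
    \partial_if_{i+1}=\cdots=\partial_if_j=0,
  \]
  all functions being restricted to $X_i$. In particular
  $\partial_j=\partial$. Let $A\subset K(X_{i-1})$ be the discrete
  valuation ring of the $i$-th divisor, with uniformizer $t$. We claim
  that $\partial_{i-1}$ preserves $A$ and $tA$, and induces
  $\partial_i$ on $A/tA=K(X_i)$. The vector $\tilde v$ given by
  $\tilde v_0$ and $\partial_0$ is then as required.

  The ring $A$ is a localization of a finitely generated $K$-algebra,
  and $\partial_{i-1}K\subset A$. So there is a least $N\ge0$ for which
  $\theta=t^N\partial_{i-1}$ preserves $A$. Write $f_i|X_{i-1}=wt^m$
  with $w$ a unit and $m\ge1$. Since $\theta$ kills this function,
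  \[
    m\,\theta t/t=-\theta w/w\in A .
  \]
  Thus $\theta$ preserves $tA$ and induces a derivation $\bar\theta$ of
  $K(X_i)$. If $N>0$, then $\bar\theta$ kills $K$ and the
  basis~\eqref{eq:basis}, so $\bar\theta=0$. This means
  $\theta A\subset tA$, contrary to the minimality of $N$. Hence $N=0$.
  Now $\bar\theta=\partial_i$, as they agree on $K$ and on that basis.
\end{proof}

\section{The reduction of dimension}\label{sec:descent}

We say that $df$ has \emph{type} $\Pi$ if $g\,df$ has entries in
$L(\Pi)$ for some $g\in F^*$. If $f\in L(\Pi)$, then $df$ has type
$\Pi$. If $f=P/Q$ has type $\Pi$, then $df$ has type $2\Pi$, since
$Q^2df=Q\,dP-P\,dQ$.

\begin{Prop}\label{prop:descent}
  Let $df_1,\ldots,df_j$ have types $\Pi_1,\ldots,\Pi_j$. Put $e=s-j$,
  and let $\Gamma\supset(e+1)\Sigma+\Pi_1+\cdots+\Pi_j$. Suppose we are
  given finitely many flags adapted to $f_1,\ldots,f_j$, each with a
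  non-integrable end and a chosen integrable subvariety $Z$ of that
  end.

  Then there are $h_1,\ldots,h_{e+1}\in F$ of type $\Gamma$ such that
  each of the flags has, for some $r$, a continuation adapted to
  $f_1,\ldots,f_j,h_r$ whose end contains its $Z$.
\end{Prop}
\begin{proof}
  Define the $(s-n)\times(s+1)$ matrix $\Theta$ by
  $(\Theta v)_i=x_iv_i-x_{i+n}v_0$. Let $\Theta^+$ be $\Theta$ with the
  extra row $(1,0,\ldots,0)$. By Lemma~\ref{lem:integrable}, in any
  flag
  \begin{equation}\label{eq:criterion}
    W_i\text{ is integrable}\iff
    \text{some }v\in\cT(X_i)\text{ has }\Theta v=0,\ \Theta^+v\ne0 .
  \end{equation}
  For $0\le r\le e+1$ let $M_r$ be an $(e+1)\times(s+1)$ matrix whose
  first $r$ rows are generic $K$-linear combinations of the rows of
  $\Theta$, and whose other rows are generic vectors in $K^{s+1}$. Put
  \[
    J_r=\det(df_1;\ldots;df_j;M_r),\qquad h_r=J_r/J_0 ,
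  \]
  where the rows are stacked. We will see that $J_0\ne0$. Rescaling the
  rows $df_i$ does not change $h_r$, and $M_r$ has entries in
  $L(\Sigma)$. So $h_r$ has type $\Gamma$. It is enough to prove the
  assertion for one flag and generic $M_r$, since finitely many
  genericity conditions can be met together.

  Continue the flag to an adapted flag $X_0,\ldots,X_q$ ending at $Z$.
  The rows $df_1,\ldots,df_j$ are independent by~\eqref{eq:basis} and
  the Jacobian criterion, so their common kernel in $F^{s+1}$ has
  dimension $e+1$. Let the columns of $B$ be a basis of it. Choose a
  maximal minor of $B$ of least valuation for $\cO_q$, and multiply $B$
  on the right by the inverse of that submatrix. By Cramer's rule, $B$
  now has entries in $\cO_q$ and contains an identity submatrix of size
  $e+1$. Every vector $\tilde v$ of the kernel is then $Bw$, where $w$
  consists of entries of $\tilde v$. Lemma~\ref{lem:lift}, applied at
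  lengths $j$ and $q$, gives
  \[
    \cT(X_j)=\operatorname{im}(B|X_j),\qquad
    \cT(X_q)\subset\operatorname{im}(B|X_q),
  \]
  with equality in the first case because both sides have dimension
  $e+1$. We obtain
  \[
    r:=\rk(\Theta B|X_j)=\rk(\Theta^+B|X_j)
    \ge\rk(\Theta^+B|X_q)>\rk(\Theta B|X_q).
  \]
  Here the equality is~\eqref{eq:criterion} for the non-integrable
  $W_j$, and the strict inequality is~\eqref{eq:criterion} for the
  integrable $W_q=Z$. The middle inequality holds because a minor that
  vanishes on $X_j$ vanishes on $X_q$.

  Thus $1\le r\le e+1$. The first $r$ rows of $M_rB$ are dependent on
  $X_q$, and generically independent on $X_j$. Since $B$ has full rank
  on both $X_j$ and $X_q$, generic $M_r$ and $M_0$ satisfy
  \[
    \det(M_rB)|X_j\ne0,\qquad \det(M_rB)|X_q=0,\qquad
    \det(M_0B)|X_q\ne0 .
  \]
  Complete the columns of $B$ to a basis of $F^{s+1}$. In this basis
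  the matrices defining the $J_i$ are block triangular, so
  $J_i=\kappa\det(M_iB)$ with $\kappa\in F^*$ independent of $i$. Hence
  $J_0\ne0$, $h_r|X_j\ne0$ and $h_r|X_q=0$. Lemma~\ref{lem:cut} gives
  the required continuation.
\end{proof}

\begin{Ex}
  Let $n=l=1$ and $f_1=(x_1-b)^m$, with $b\in K^*$ and $m\ge2$. Then
  $df_1=m(x_1-b)^{m-1}(-Db,x_1,0)$, so $J_0$ and $J_1$ both vanish on
  the line $x_1=b$. Their quotient is
  $h_1=x_1(x_2-Db)/(\alpha Db+\beta x_1)$ with generic
  $\alpha,\beta\in K$. On that line it cuts out exactly the jet
  $(b,Db)$.
\end{Ex}

\section{Proofs of the main estimates}

We may assume that $\Omega\subset T$. Indeed, translation by a jet
preserves the set of jets, and preserves $L(\Pi)$ when $\Pi$ is a
co-ideal polytope. Jets are dense in $K^s$ by
Lemma~\ref{lem:integrable}. So in the co-ideal case we can translate
until every component of $\cR(Y)$ meets $T$, and then replace $\Omega$
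by $\Omega\cap T$.

Dividing $P_1,\ldots,P_k$ by monomials changes none of the mixed
volumes, so in proving Theorem~\ref{thm:ci}, \eqref{eq:main} and
Corollary~\ref{cor:deg} we may also assume that $0\in\Delta_i$ for all
$i$. Elements of $L(\Delta_i)$ then have type $\Delta_i$. Let
$\overline Y$ be the closure of $Y$ in $T$.

\begin{Prop}\label{prop:bound}
  Suppose that $\cN(Y)$ is finite, and let $f_i\in L(\Delta_i)$ for
  $i\le j$. Let $S$ be a set of jets in $Y$, each lying on the end
  $W_j\subset\overline Y$ of some flag adapted to $f_1,\ldots,f_j$.
  Then
  \[
    |S|\le s!\,c_{s-j}\,
    V(\Delta_1,\ldots,\Delta_j,\Gamma_j,\ldots,\Gamma_j).
  \]
\end{Prop}
\begin{proof}
  Put $e=s-j$. A positive-dimensional subvariety of $\overline Y$ that
  meets $\Omega$ is not integrable, as $\cN(Y)$ is finite. So we can
  apply Proposition~\ref{prop:descent} $e$ times, with the jets as the
  subvarieties $Z$. Step $i$, for $i=0,\ldots,e-1$, offers $e-i+1$
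  functions. Let $f_{j+i+1}$ be the one that serves the most jets,
  continue their flags, and discard the other jets.

  By induction $f_{j+i+1}$ has type $3^i\Gamma_j$, because
  \[
    \Gamma_j+2(1+3+\cdots+3^{i-1})\Gamma_j=3^i\Gamma_j .
  \]
  At least $|S|/(e+1)!$ jets survive, and each is the end of a flag
  adapted to $f_1,\ldots,f_s$. Lemma~\ref{lem:count} gives
  \[
    \frac{|S|}{(e+1)!}\le s!\,V(\Delta_1,\ldots,\Delta_j,
    \Gamma_j,3\Gamma_j,\ldots,3^{e-1}\Gamma_j),
  \]
  which is the assertion, by multilinearity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ci} and~\ref{thm:main}]
  Every jet $a\in Y$ lies on the end of a flag adapted to
  $P_1,\ldots,P_k$. To see this, suppose the flag has been built up to
  length $i<k$. If $P_{i+1}$ vanished on $W_i$, then near $a$ the
  complete intersection would contain
  $W_i\cap\{P_{i+2}=\cdots=P_k=0\}$, which has dimension at least
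  $s-k+1$ at $a$. This is impossible, so Lemma~\ref{lem:cut} continues
  the flag. If $Y$ is the complete intersection itself, then
  $W_k\subset\overline Y$, and Proposition~\ref{prop:bound} proves
  Theorem~\ref{thm:ci}.

  In general, proceed as follows for $j=k,\ldots,s$. Set aside, as
  $S_j$, the remaining jets whose flags have $W_j\subset\overline Y$.
  Let $P_{j+1}\in L(\Delta)$ be a generic linear combination of the
  equations of $Y$. It vanishes at every remaining jet, but not
  identically on any of the remaining ends, since these meet $\Omega$
  and do not lie in $\overline Y$. Use it to continue the remaining
  flags by Lemma~\ref{lem:cut}.

  At $j=s$ each end is the jet itself, so $S_k,\ldots,S_s$ exhaust the
  jets in $Y$. Applying Proposition~\ref{prop:bound} to each $S_j$
  gives~\eqref{eq:main}. Finally, if the original polytopes
  $\Delta_i$ lie in $\Delta$, then $\Gamma_j\subset(s+1)\Delta$, which
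  gives~\eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deg}]
  Fix $m$ with $0\le m\le s-k$. It suffices to bound the total degree
  of the $m$-dimensional components of $\cR(Y)$ by the right hand side
  of~\eqref{eq:main}. Use their closures $Z\subset T$ in place of the
  jets, giving $Z$ the weight $\deg Z$. Each $Z$ is integrable. No
  irreducible $W$ with $Z\subsetneq W\subset\overline Y$ is integrable,
  because $Z\cap\Omega$ is a component of $\cR(Y)$.

  The preceding proof distributes the $Z$ among sets
  $S_k,\ldots,S_{s-m}$. For $S_j$, carry out the first $s-m-j$ steps in
  the proof of Proposition~\ref{prop:bound}, each time keeping the
  class of greatest weight. At least the fraction $1/(s-j+1)!$ of the
  weight survives, and each surviving flag now ends at its $Z$.

  Take $m$ generic affine-linear functions as $f_{s-m+1},\ldots,f_s$.
  They have type $\Gamma_j$, and they cut the surviving $Z$ in
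  $\sum\deg Z$ distinct points of $T$. The argument used for
  $P_1,\ldots,P_k$ shows that each of these points is the end of a flag
  adapted to $f_1,\ldots,f_s$. By Lemma~\ref{lem:count}, the weight of
  $S_j$ is therefore at most the $j$-th term of~\eqref{eq:main}.
\end{proof}

\end{document}
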